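\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Cpx{\mathbb{C}}
\newcommand\Mat{\mathbb{M}}
\newcommand\Mcal{\mathcal{M}}
\newcommand\Ncal{\mathcal{N}}
\newcommand\Pcal{\mathcal{P}}
\newcommand\tr{\mathrm{tr}}
\newcommand\Tr{\mathrm{Tr}}
\newcommand\distr{\operatorname{distr}}
\newcommand\diag{\operatorname{diag}}
\newcommand\Real{\operatorname{Re}}

\begin{document}

\title[Odd moments and Connes' embedding problem]{Odd moments and the linearization of Connes' embedding problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L10, 15A42}

\begin{abstract}
We give a short proof of the theorem of Collins and Dykema that Connes' embedding problem is equivalent to a version of Horn's problem with matrix coefficients. The proof rests on an identity: the real part of any linear combination of mixed moments of odd order $p$ is the $p$th moment of a single self--adjoint linear pencil. It shows that inequalities for odd moments already suffice. We also prove their linearization theorem in a few lines.
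\end{abstract}

\maketitle

\section{Introduction}

Throughout, a \emph{finite von Neumann algebra} comes with a chosen normal, faithful, tracial state, and embeddings preserve these states. Let $R^\omega$ be the tracial ultrapower of the hyperfinite II$_1$--factor $R$ along a free ultrafilter $\omega$ on $\mathbb{N}$. \emph{Connes' embedding problem} is the question whether all II$_1$--factors with separable predual embed in $R^\omega$. Ji, Natarajan, Vidick, Wright and Yuen~\cite{JNVWY} answered it negatively; we make no use of their result.

Horn's problem asks for the possible spectra of $A_1+A_2$ when the spectra of the Hermitian matrices $A_1$ and $A_2$ are prescribed. Its asymptotic solution also describes sums in $R^\omega$, by Bercovici and Li~\cite{BL}, and in every finite factor, by Bercovici, Collins, Dykema, Li and Timotin~\cite{BCDLT}. So it cannot detect a failure of embeddability. Collins and Dykema~\cite{CD} replaced the sum by the \emph{pencil}
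\[
a_1\otimes A_1+a_2\otimes A_2,
\]
with fixed Hermitian coefficients $a_1,a_2$, and called the resulting sets of spectra \emph{quantum Horn bodies}. They proved that Connes' problem has a positive answer exactly when II$_1$--factors produce no spectra beyond the limits of those produced by matrices \cite[Theorem~4.6]{CD}.

Their argument has four stages. The first is a linearization theorem \cite[Theorem~2.1]{CD}, proved by second order freeness, which says that the distributions of all pencils determine the mixed moments. The second is a diagonal argument in $R^\omega$, which passes from all pencils to finitely many. The third merges finitely many pencils into one, using positivity to keep their spectra apart. The fourth reduces to two generators and approximates them by operators with finite spectrum.

The first stage has an elementary proof, found independently by de la Salle \cite[Lemma~1.1]{dlS}. He places the letters of a word on the edges of a cycle and extracts one coefficient from a polynomial in several complex variables and their conjugates. A separate argument handles the restriction on the spectra of the coefficients. The same matrices occur in the proof of Klep and Schweighofer's theorem on polynomials with vanishing trace \cite[Theorem~2.1]{KS}. We know of no earlier simplification of the other stages.

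We use these cycles too, with one further observation: if $p$ is odd, a closed walk of length $p$ on a cycle of length $p$ cannot change direction. Thus there is no coefficient to extract, and a direct sum of cycles turns any real linear functional of the mixed moments of order $p$ into one moment of one pencil (Lemma~\ref{lem:odd}). Separation of a point from a convex set then replaces the first three stages. This use of convexity is familiar from Hadwin~\cite{H}, R\u adulescu~\cite{R} and \cite[Proposition~3.17]{KS}. Naimark's dilation~\cite{N} replaces the fourth stage. It gives two operators that have finite spectrum from the start, and one of them is a projection, which lets us lengthen words to a common odd length. (For other, quantitative, encodings in two variables see \cite{WZ} and \cite{W}.) The outcome, Theorem~\ref{thm:CEP}, is the equivalence of Collins and Dykema together with a formally weaker third condition.

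In Section~\ref{sec:lin} we prove the linearization theorem and the identity for odd moments. In Section~\ref{sec:emb} we deduce from the identity a criterion for embeddability. In Section~\ref{sec:QHB} we define the quantum Horn bodies and prove the equivalence. No result of~\cite{CD} is used, and the intermediate results of \cite[Section~3]{CD} are bypassed rather than reproved.

\section{Linearization}\label{sec:lin}

We write $\Tr$ for the usual trace on $\Mat_n(\Cpx)$, $\tr=\frac1n\Tr$ for the normalized one, and $e_{ij}$ for the matrix units. The distribution $\distr(x)$ of a self--adjoint element $x$ is the trace of its spectral measure. For a word $w=(i_1,\ldots,i_p)\in\{1,\ldots,k\}^p$ and a tuple $X=(X_1,\ldots,X_k)$, put $X_w=X_{i_1}\cdots X_{i_p}$. The numbers $\tau(X_w)$ are the \emph{mixed moments} of order $p$. They determine the moments of every pencil:
\begin{equation}\label{eq:expand}
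(\tr\otimes\tau)\Big(\big(\textstyle\sum_i a_i\otimes X_i\big)^p\Big)
=\displaystyle\sum_{w\in\{1,\ldots,k\}^p}\tr(a_w)\,\tau(X_w).
\end{equation}
We recall a standard consequence of the GNS construction.
\begin{enumerate}
\item[(A)] If two families $(X_i)$ and $(Y_i)$ of self--adjoint elements of finite von Neumann algebras have the same mixed moments, then $X_i\mapsto Y_i$ extends to a trace--preserving isomorphism of the von Neumann algebras they generate.
\end{enumerate}

The following is the linearization theorem of Collins and Dykema, a tracial analogue of a result of Haagerup and Thorbj\o rnsen~\cite{HT} for C$^*$--algebras.

\begin{theorem}\label{thm:lin}
Let $(\Mcal,\tau)$ and $(\Ncal,\chi)$ be finite von Neumann algebras with self--adjoint generators $X_1,\ldots,X_k$ and $Y_1,\ldots,Y_k$, respectively, and fix real numbers $c<d$. Assume that
\[
\distr\Big(\sum_i a_i\otimes X_i\Big)=\distr\Big(\sum_i a_i\otimes Y_i\Big)
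\]
whenever $a_1,\ldots,a_k$ are Hermitian matrices of a common size with spectra in $[c,d]$. Then $X_i\mapsto Y_i$ extends to a trace--preserving isomorphism of $\Mcal$ onto $\Ncal$.
\end{theorem}

Given $w=(i_1,\ldots,i_p)$, read the index $j$ modulo $p$ and set
\[
b_i^w=\sum_{j:\,i_j=i}e_{j,j+1}\in\Mat_p(\Cpx),
\qquad
S_w=\sum_{i=1}^k b_i^w\otimes X_i=\sum_{j=1}^p e_{j,j+1}\otimes X_{i_j}.
\]
Then $S_w^p$ is diagonal, and its diagonal entries are the cyclic rotations of the product $X_w$. Hence
\begin{equation}\label{eq:cycle}
(\tr\otimes\tau)(S_w^p)=\tau(X_w).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lin}]
Fix a word $w$ of length $p$. The expression~\eqref{eq:expand} and its analogue for $Y$ are complex polynomials in the entries of $(a_1,\ldots,a_k)\in\Mat_p(\Cpx)^k$. Take coordinates with respect to a basis of $\Mat_p(\Cpx)^k$ consisting of Hermitian tuples. By hypothesis the two polynomials agree on a nonempty open set of real points, so they are equal. Evaluating them at $a_i=b_i^w$ gives $\tau(X_w)=\chi(Y_w)$, by~\eqref{eq:cycle}. Now apply~(A).
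\end{proof}

Compared with~\cite{dlS}, the saving here is that we substitute the non--Hermitian matrices $b_i^w$ directly. This disposes of the interval $[c,d]$ and of the extraction of coefficients at once.

For the embedding problem we need Hermitian coefficients, and we need one pencil to account for many words. The next lemma provides both, and takes the place of Theorem~\ref{thm:lin} in what follows.

\begin{lemma}\label{lem:odd}
Let $p$ be odd and let $c_w\in\Cpx$ be given for $w\in\{1,\ldots,k\}^p$. There are Hermitian matrices $a_1,\ldots,a_k$ of size $pk^p$ such that
\[
(\tr\otimes\tau)\Big(\big(\textstyle\sum_i a_i\otimes X_i\big)^p\Big)
=\displaystyle\Real\sum_w c_w\,\tau(X_w)
\]
for all self--adjoint $X_1,\ldots,X_k$ in every finite von Neumann algebra $(\Mcal,\tau)$.
\end{lemma}

\begin{proof}
A product of $r$ factors $S_w$ and $p-r$ factors $S_w^*$, in any order, has nonzero entries only in the positions $(j,j+2r-p)$. These lie on the diagonal only if $p$ divides $2r$, which forces $r=0$ or $r=p$ because $p$ is odd. So, by~\eqref{eq:cycle},
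\[
(\tr\otimes\tau)\big((zS_w+\bar zS_w^*)^p\big)=2\Real\big(z^p\,\tau(X_w)\big)\qquad(z\in\Cpx).
\]
Choose $z_w$ with $2z_w^p=k^pc_w$ and let
\[
a_i=\bigoplus_w\big(z_wb_i^w+(z_wb_i^w)^*\big).
\]
Then $\sum_ia_i\otimes X_i=\bigoplus_w(z_wS_w+\bar z_wS_w^*)$, and we conclude by averaging over the $k^p$ blocks.
\end{proof}

\section{Application to embeddability}\label{sec:emb}

Let $(x_j)$ be a countable family of self--adjoint elements of a finite von Neumann algebra. A \emph{matrix model} for it is a sequence of families $(A_j^{(l)})_j$ of Hermitian matrices, of size depending only on $l$, such that $\sup_l\|A_j^{(l)}\|<\infty$ for each $j$ and the mixed moments converge to those of $(x_j)$ as $l\to\infty$. The following is standard.
\begin{enumerate}
\item[(B)] The family $(x_j)$ has a matrix model if and only if some self--adjoint family in $R^\omega$ has the same mixed moments.
\end{enumerate}
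Indeed, matrix algebras embed unitally in $R$, so a matrix model defines elements of $R^\omega$. Conversely, self--adjoint elements of $R^\omega$ lift to bounded self--adjoint sequences in $R$, whose terms are approximated in $\|\cdot\|_2$ by their conditional expectations onto matrix subalgebras.

Let $\mathbb{R}^N_\ge$ be the set of nonincreasing real sequences of length $N$.

\begin{definition}
For $\alpha,\beta\in\mathbb{R}^N_\ge$, a pair $(x_1,x_2)$ of self--adjoint elements has \emph{type} $(\alpha,\beta)$ if $x_1$ and $x_2$ have the distributions of $\diag(\alpha)$ and $\diag(\beta)$, respectively. We denote by $\Pcal(\alpha,\beta)$ the set of all pairs of this type in the algebras $\Mat_{Nd}(\Cpx)$, $d\ge1$. These are the pairs
\[
\big(U(\diag(\alpha)\otimes1_d)U^*,\;V(\diag(\beta)\otimes1_d)V^*\big),\qquad U,V\text{ unitary}.
\]
A pair $(x_1,x_2)$ of type $(\alpha,\beta)$ \emph{satisfies the $p$th moment inequalities} if, for all $n$ and all Hermitian $a_1,a_2\in\Mat_n(\Cpx)$,
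\begin{multline}\label{eq:ineq}
(\tr\otimes\tau)\big((a_1\otimes x_1+a_2\otimes x_2)^p\big)\\
\le\sup_{(A_1,A_2)\in\Pcal(\alpha,\beta)}\tr\big((a_1\otimes A_1+a_2\otimes A_2)^p\big).
\end{multline}
\end{definition}

\begin{lemma}\label{lem:sep}
Let $p$ be odd, and let $x=(x_1,x_2)$ be a pair of type $(\alpha,\beta)$ that satisfies the $p$th moment inequalities. Then the vector $(\tau(x_w))_{w\in\{1,2\}^p}$ lies in the closure $C$ of
\[
\big\{(\tr(A_w))_{w\in\{1,2\}^p}\;\big|\;A\in\Pcal(\alpha,\beta)\big\}.
\]
\end{lemma}

\begin{proof}
Direct sums of pairs in $\Pcal(\alpha,\beta)$ remain in $\Pcal(\alpha,\beta)$, and suitable multiplicities realize every rational convex combination of their moment vectors. So $C$ is convex. If $(\tau(x_w))_w\notin C$, there are therefore $c_w\in\Cpx$ with
\[
\Real\sum_wc_w\,\tau(x_w)>\sup_{A\in\Pcal(\alpha,\beta)}\Real\sum_wc_w\,\tr(A_w).
\]
The matrices $a_1,a_2$ given by Lemma~\ref{lem:odd} then violate~\eqref{eq:ineq}.
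\end{proof}

Put $\alpha_N=(N,N-1,\ldots,1)$ and $\beta_N=(1,0,\ldots,0)$, both in $\mathbb{R}^N_\ge$.

\begin{theorem}\label{thm:emb}
Let $(\Mcal,\tau)$ be a finite von Neumann algebra with separable predual. Suppose that, for every $N$ and every odd $p$, all pairs of type $(\alpha_N,\beta_N)$ in $\Mat_N(\Cpx)\otimes\Mcal$ satisfy the $p$th moment inequalities. Then $\Mcal$ embeds in $R^\omega$.
\end{theorem}

\begin{proof}
Shifting and scaling a sequence of self--adjoint generators of $\Mcal$, we obtain generators $t_1,t_2,\ldots$ with $0\le t_j\le2^{-j}$. Fix $m\ge1$. We shall find matrices $0\le T_1,\ldots,T_m\le1$ with
\begin{equation}\label{eq:goal}
|\tr(T_J)-\tau(t_J)|<1/m
\end{equation}
for all $J=(j_1,\ldots,j_r)\in\{1,\ldots,m\}^r$ with $1\le r\le m$. Setting $T_j=0$ for $j>m$ and letting $m\to\infty$, we then have a matrix model for $(t_j)$, and the theorem follows from (A) and~(B).

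Let $N=m+1$, and let $v$ be the column with entries
\[
t_1^{1/2},\;\ldots,\;t_m^{1/2},\;(1-t_1-\cdots-t_m)^{1/2}.
\]
In $\Mat_N(\Cpx)\otimes\Mcal$ put
\[
x_1=\diag(1,\ldots,N)\otimes1,\qquad x_2=vv^*.
\]
Since $v^*v=1$, the operator $x_2$ is a projection of trace $1/N$. Thus $(x_1,x_2)$ has type $(\alpha_N,\beta_N)$. For $j\le m$, let $g_j$ be the real polynomial of degree $m$ with $g_j(i)=\delta_{ij}$ for $1\le i\le N$, so that $v^*g_j(x_1)v=t_j$. In noncommuting variables $y_1,y_2$, define
\[
F_J(y_1,y_2)=y_2\,g_{j_1}(y_1)\,y_2\,g_{j_2}(y_1)\cdots y_2\,g_{j_r}(y_1).
\]
Moving the first $v$ to the end under the trace, we get
\begin{equation}\label{eq:op}
N\,(\tr\otimes\tau)\big(F_J(x_1,x_2)\big)=\tau(t_J).
\end{equation}

The same computation applies to any $(A_1,A_2)\in\Pcal(\alpha_N,\beta_N)$, say of size $Nd$. Write the rank $d$ projection $A_2$ as $VV^*$, where $V:\Cpx^d\to\Cpx^{Nd}$ is an isometry, and let $T_j=V^*g_j(A_1)V\in\Mat_d(\Cpx)$. Since $g_j(A_1)$ is a projection, we have $0\le T_j\le1$, and
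\begin{equation}\label{eq:mat}
N\,\tr\big(F_J(A_1,A_2)\big)=\tr(T_J).
\end{equation}

Every monomial of $F_J$ begins with $y_2$ and has length less than the odd number $p=m(m+1)+1$. Repeat its first letter until it has length $p$. This does not change its value when $y_2$ is a projection. So the left--hand sides of \eqref{eq:op} and~\eqref{eq:mat} are the same linear combination of the mixed moments of order $p$ of the respective pairs. There are finitely many $J$, so Lemma~\ref{lem:sep} gives a pair $(A_1,A_2)$ for which~\eqref{eq:goal} holds for all of them.
\end{proof}

\section{Quantum Horn bodies}\label{sec:QHB}

Fix Hermitian $a_1,a_2\in\Mat_n(\Cpx)$ and $\alpha,\beta\in\mathbb{R}^N_\ge$. The \emph{asymptotic quantum Horn body} is the weak$^*$ closure
\[
K^{a_1,a_2}_{\alpha,\beta,\infty}=\overline{\big\{\distr(a_1\otimes A_1+a_2\otimes A_2)\;\big|\;(A_1,A_2)\in\Pcal(\alpha,\beta)\big\}}.
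\]
For a II$_1$--factor $\Mcal$, let $L^{a_1,a_2}_{\alpha,\beta,\Mcal}$ be the set of distributions of $a_1\otimes x_1+a_2\otimes x_2$, as $(x_1,x_2)$ runs over the pairs of type $(\alpha,\beta)$ in $\Mcal$. Let $L^{a_1,a_2}_{\alpha,\beta}$ be the union of these sets over all II$_1$--factors with separable predual.

All these measures are supported in one compact interval. There the weak$^*$ topology is metrizable, and convergence means convergence of moments. In~\cite{CD} each measure $\mu$ is recorded by its \emph{eigenvalue function}
\[
t\mapsto\sup\{s\mid\mu((s,\infty))>t\}\qquad(0\le t<1),
\]
and the topology is carried over from the measures, so our definitions agree with theirs.

We need one more standard fact, for which see~\cite{SS}.
\begin{enumerate}
\item[(C)] $R^\omega$ is a II$_1$--factor, and each countable subset of a II$_1$--factor lies in a II$_1$--subfactor with separable predual.
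\end{enumerate}
The next lemma is routine. It is stated without proof in~\cite{CD}, and serves only for the easy direction of the equivalence.

\begin{lemma}\label{lem:KL}
We have $K^{a_1,a_2}_{\alpha,\beta,\infty}=L^{a_1,a_2}_{\alpha,\beta,R^\omega}\subseteq L^{a_1,a_2}_{\alpha,\beta}$.
\end{lemma}

\begin{proof}
The last inclusion follows from~(C). If the pencils of a sequence in $\Pcal(\alpha,\beta)$ converge in distribution to $\mu$, then this bounded sequence defines a pair of type $(\alpha,\beta)$ in $R^\omega$, whose pencil has distribution $\mu$ by~\eqref{eq:expand}.

Conversely, a pair of type $(\alpha,\beta)$ in $R^\omega$ has a matrix model $(A_1^{(l)},A_2^{(l)})$, by~(B). After tensoring with $1_N$, its sizes have the form $Nd_l$. Define $B_1^{(l)}$ by keeping an orthonormal eigenbasis of $A_1^{(l)}$ and replacing the eigenvalues, in nonincreasing order, by the entries of $\alpha$, each repeated $d_l$ times. Then $\|A_1^{(l)}-B_1^{(l)}\|_2$ is the distance in $L^2[0,1)$ between the eigenvalue functions of $A_1^{(l)}$ and $\diag(\alpha)$. It tends to zero, because these functions are uniformly bounded and weak$^*$ convergence of measures gives almost everywhere convergence of their eigenvalue functions. Define $B_2^{(l)}$ likewise, using $\beta$. Mixed moments are $\|\cdot\|_2$--Lipschitz on norm bounded sets, so the pairs $(B_1^{(l)},B_2^{(l)})\in\Pcal(\alpha,\beta)$ are again a matrix model. By~\eqref{eq:expand}, their pencils converge in distribution to that of the given pair.
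\end{proof}

We can now prove the main theorem. The equivalence of (i) and (ii) is \cite[Theorem~4.6]{CD}.

\begin{theorem}\label{thm:CEP}
These three statements are equivalent.
\begin{enumerate}
\item[(i)] All II$_1$--factors with separable predual embed in $R^\omega$.
\item[(ii)] The equality $K^{a_1,a_2}_{\alpha,\beta,\infty}=L^{a_1,a_2}_{\alpha,\beta}$ holds for all $n,N\ge1$, all Hermitian $a_1,a_2\in\Mat_n(\Cpx)$ and all $\alpha,\beta\in\mathbb{R}^N_\ge$.
\item[(iii)] For every $N$ and every odd $p$, each pair of type $(\alpha_N,\beta_N)$ in a II$_1$--factor with separable predual satisfies the $p$th moment inequalities.
\end{enumerate}
\end{theorem}

\begin{proof}
If (i) holds, then $L^{a_1,a_2}_{\alpha,\beta}\subseteq L^{a_1,a_2}_{\alpha,\beta,R^\omega}$, and Lemma~\ref{lem:KL} gives~(ii).

If (ii) holds, then the distribution of a pencil in a pair as in~(iii) is a limit of distributions of pencils in pairs from $\Pcal(\alpha_N,\beta_N)$. Taking $p$th moments gives~\eqref{eq:ineq}, hence~(iii).

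Finally, if $\Mcal$ is a II$_1$--factor with separable predual, then so is $\Mat_N(\Cpx)\otimes\Mcal$. Thus (iii) implies (i), by Theorem~\ref{thm:emb}.
\end{proof}

\begin{remark}
Since (i) is false~\cite{JNVWY}, some pencil in a projection and an operator with eigenvalues $1,\ldots,N$ has an odd moment exceeding the supremum allowed by matrices with the same two distributions.
\end{remark}

\end{document}
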